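\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\myR}{\mathbf{R}}
\newcommand{\myL}{\mathbf{L}}
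\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Uni}{Uni}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Maximal Cohen-Macaulay $E_\infty$-algebras]{Non-existence of maximal Cohen-Macaulay $E_\infty$-algebras via wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13D09, 13A35, 14B05, 14F17}
\keywords{maximal Cohen-Macaulay complexes, dg algebras, wild ramification, cusp singularities}

\begin{document}

\begin{abstract}
We construct, in every characteristic $p>0$, an isolated normal threefold singularity over which no maximal Cohen-Macaulay complex is a graded-commutative dg algebra, or even an $E_\infty$-algebra. We also show that graded-commutative maximal Cohen-Macaulay dg algebras need not exist in mixed characteristic.
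\end{abstract}

\maketitle

\section{Introduction}

In \cite{Roberts} Roberts observed that if $R$ is a local domain essentially of finite type over $\mathbb{C}$ and $\pi : Y \to \Spec R$ is a resolution of singularities, then
\[
H^i_\m(\myR\pi_*\cO_Y) = 0 \quad \text{for } i \neq \dim R.
\]
In the language of Iyengar, Ma, Schwede and Walker \cite{IMSW}, $\myR\pi_*\cO_Y$ is a \emph{maximal Cohen-Macaulay} (MCM) \emph{complex}. It has finitely generated cohomology and is equivalent to a graded-commutative dg algebra. It therefore replaces a module-finite Cohen-Macaulay algebra, which need not exist in characteristic zero (by a trace argument), in characteristic $p>0$ \cite{Bhatt}, or in mixed characteristic \cite{ShimomotoTavanfar}. According to the recent preprints \cite{Chen,OpenAI}, even MCM modules need not exist.

MCM complexes do exist over every complete local ring \cite{IMSW}. However, the general constructions provide no multiplication, and \cite{IMSW} leaves open whether MCM dg algebras exist in positive and mixed characteristic. We settle the commutative case of this problem. In characteristic $p$ the answer is negative even when commutativity is only required up to coherent homotopy.

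\begin{mainthm}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] There is a three-dimensional complete normal local domain $R$ of characteristic $p$, with an isolated singularity and residue field $\overline{\bF}_p$, such that no $E_\infty$-algebra over $R$ is an MCM complex. In particular, no graded-commutative dg $R$-algebra is an MCM complex.
\item[(b)] There is a four-dimensional complete normal local domain of mixed characteristic $(0,p)$ over which no graded-commutative dg algebra is an MCM complex.
\end{itemize}
\end{mainthm}

The closest earlier result is Bhatt's theorem \cite{Bhatt} on algebras concentrated in degree zero, and (b) reduces to his argument by a short computation with Frobenius. Most of the paper concerns (a). Here that obstruction is not enough: it applies to the cone over an abelian surface, where $\myR\pi_*\cO_Y$ is an MCM $E_\infty$-algebra. Grauert-Riemenschneider vanishing is known to fail in characteristic $p$, even up to Frobenius \cite{BBK}, but this only rules out particular candidates. For a positive result with rational Witt vector coefficients, see \cite{Baudin}.

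Our obstruction (Theorem~\ref{thm.Obstruction}) says that the rank of an MCM $E_\infty$-algebra bounds the wild inertia of a $p$-group cover of the punctured spectrum, in terms of the singularities of the cover. We then construct a singularity with an infinite tower of such covers, whose inertia grows while their singularities stay bounded. Two variants are not decided by our method:

\begin{question}
Does every complete local domain have an MCM complex that is an associative dg algebra? Does every complete local domain of mixed characteristic have an MCM $E_\infty$-algebra?
\end{question}

See Remark~\ref{rmk.Final} for a version of (a) of finite type over a field, and for a geometric consequence.

\section{Preliminaries}

Throughout, $k = \overline{\bF}_p$. Dg algebras may be unbounded, and in a graded-commutative algebra odd elements square to zero. We refer to \cite{Lurie} for $E_\infty$-algebras. A graded-commutative dg $R$-algebra determines an $E_\infty$-algebra over $R$ with the same underlying complex, and $\myR\Gamma(Y,\cO_Y)$ is an $E_\infty$-algebra for every $R$-scheme $Y$.

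We call an $E_\infty$-algebra $A$ over a Noetherian local ring $(R,\m)$ \emph{MCM} if $A \neq 0$, the $R$-module $H^*(A)$ is finitely generated, and $H^i_\m(A) = 0$ for $i \neq \dim R$. The definition in \cite{IMSW} also asks that $H^0(A) \to H^0(A \otimes^\myL_R R/\m)$ be nonzero; we never use this.

\begin{lemma}
\label{lem.Basic}
Suppose $(R,\m)$ is a complete local domain of dimension $d \geq 2$, and $A \neq 0$ is an $E_\infty$-algebra over $R$ with $H^*(A)$ finitely generated and $H^i_\m(A) = 0$ for $i<d$. Then $H^i(A) = 0$ for $i<0$, and $H^0(A)$ is nonzero, torsion-free and of depth at least $2$. If $A$ is MCM, then $H^i(A)$ is torsion for $i>0$ and zero for $i>d$.
\end{lemma}
\begin{proof}
Choose a regular local subring $P \subseteq R$ over which $R$ is finite. By local duality, $M = \myR\Hom_P(A,P)$ has cohomology in degrees $\leq 0$, and it is a module if $A$ is MCM. Now $A \cong \myR\Hom_P(M,P)$ and $H^0(A) = \Hom_P(H^0(M),P)$. This module is nonzero since it contains the unit of $A$.
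\end{proof}

The \emph{rank} of an MCM $E_\infty$-algebra $A$ is the positive integer $\rank_R H^0(A)$. This is all we need for part (b). The last paragraph of its proof is the \'etale form of the argument of \cite{Bhatt}; lifted cones are used in the same way in \cite{ShimomotoTavanfar}.

\begin{proof}[Proof of Main Theorem in mixed characteristic]
Let $J$ be the square of an elliptic curve over $W(k)$ with ordinary reduction. Let $R$ be the completion, at its homogeneous maximal ideal, of the section ring of a very ample line bundle on $J$. This is a normal domain of dimension four, and $R_0 = R/pR$ is the completed section ring of $J_k$. Let $U$ be the punctured spectrum of $R_0$. A connected finite \'etale cover of $J_k$ pulls back to the punctured spectrum of its own completed section ring, which is connected. Since $J_k$ is ordinary, we obtain a surjection $\pi_1(U) \to \bZ_p$.

Suppose $A$ is a graded-commutative MCM dg $R$-algebra. By adjoining variables to $R$, we may replace $A$ by a quasi-isomorphic dg algebra that is free as a graded-commutative $R$-algebra. Then $\overline{A} = A/pA$ is quasi-isomorphic to the cone of $p$ on $A$, so $H^i_\m(\overline{A}) = 0$ for $i<3$. Lemma~\ref{lem.Basic} applies to $\overline{A}$ over $R_0$. Put $S = H^0(\overline{A}) \simeq \tau^{\leq 0}\overline{A}$.

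If $b \in \overline{A}^0$, then $b^p$ is a cycle. If $b = db'$, then $b^p = d(b'b^{p-1})$ is a boundary. Hence $b \mapsto [b^p]$ defines a map of complexes of $R_0$-modules $\overline{A} \to F_*S$, and the composition $S \to \overline{A} \to F_*S$ is the Frobenius $F$. Therefore $F$ acts as zero on $H^2_\m(S)$.

Let $U_S$ be the preimage of $U$ in $\Spec S$, and let $S'$ be the normalization of the quotient of $S$ by a minimal prime. Then $R_0 \subseteq S'$ is a finite extension of normal domains, so $\pi_1(U_{S'}) \to \pi_1(U)$ has open image. Thus the fundamental group of some component of $U_S$ has nonzero image in $\bZ_p$, and $H^1_{\text{\'et}}(U_S,\bF_p) \neq 0$. The ring $H^0(U_S,\cO) = S$ is a product of strictly henselian rings, so $F-1$ is surjective on it. By the Artin-Schreier sequence, $H^1(U_S,\cO) = H^2_\m(S)$ has a nonzero element fixed by $F$. This is a contradiction.
\end{proof}

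For part (a) we need the following form of the existence of test elements.

\begin{theorem}[{\cite[Theorem 3.4 and its proof]{HochsterHuneke}}]
\label{thm.TestElement}
Suppose $R$ is an $F$-finite Noetherian domain and $0 \neq a \in R$ is such that $R_a$ is regular. After replacing $a$ by a power, the following holds: for every $0 \neq b \in R$ there are a power $q$ of $p$ and an $R$-linear map $R^{1/q} \to R$ sending $b^{1/q}$ to $a$.
\end{theorem}

\subsection{Contractions of formal schemes}

Our example comes from a standard contraction criterion, cf.~\cite{ArtinModifications}.

\begin{lemma}
\label{lem.Contraction}
Let $\fY$ be a connected Noetherian formal scheme over $k$ whose complete local rings at closed points are normal of dimension three. Suppose $\sI$ is an invertible ideal of definition such that $Z = V(\sI)$ is proper over $k$ and $\sI|_Z$ is ample. Then $T = H^0(\fY,\cO)$ is a three-dimensional complete normal local domain with residue field $k$. Moreover,
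\[
Y = \Proj \bigoplus_{j \geq 0} H^0(\fY,\sI^j) \longrightarrow \Spec T
\]
is projective, is an isomorphism over the punctured spectrum, and has completion $\fY$ along its closed fiber.
\end{lemma}
\begin{proof}
By Serre vanishing, $H^0(\fY,\sI^j) \to H^0(Z,\sI^j|_Z)$ is surjective for $j \gg 0$. The ring $T$ is complete for the filtration by the ideals $H^0(\fY,\sI^j)$. Its associated graded ring has finite codimension in the section ring of $\sI|_Z$, so it is a finitely generated $k$-algebra. As $T$ has no nontrivial idempotents, it is a quotient of a power series ring over $k$.

Large powers of $\sI$ are globally generated, so $\fY \to \Spf T$ is adic and proper. By \cite[Th\'eor\`eme 5.4.5]{EGA}, $\fY$ is the completion of a projective $T$-scheme $Y$, with $H^0(Y,\cO_Y) = T$ and with $\sI$ coming from an ample ideal sheaf. The scheme $Y$ is normal and connected, so $T$ is a normal domain. The ample sheaf is trivial away from the closed fiber. Hence $Y \to \Spec T$ is finite over the punctured spectrum, and so it is an isomorphism there. Finally $\dim T = 3$ by the dimension formula.
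\end{proof}

\section{The main result in characteristic $p$}

Until Section~\ref{sec.Cusp}, $(R,\m)$ denotes any three-dimensional complete normal local $k$-domain with residue field $k$ whose punctured spectrum $U$ is regular. A \emph{$p$-cover} of $R$ is a finite extension of normal local domains $R \subseteq T$, together with an action of a finite $p$-group $G$ that makes the punctured spectrum of $T$ a $G$-torsor over $U$.

We write $\D(T \rtimes G)$ for the derived category of $T$-modules with a semilinear $G$-action, and give tensor products the diagonal action. Let $C$ be the normalized chain complex over $k$ of the $3$-skeleton of the simplicial set $EG$. Its augmentation $\varepsilon$ fits into a triangle
\begin{equation}
\label{eq.Skeleton}
H_3(C)[3] \to C \xrightarrow{\ \varepsilon\ } k \to H_3(C)[4].
\end{equation}

We first show that a $p$-cover becomes unramified over an MCM $E_\infty$-algebra.

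\begin{lemma}
\label{lem.Lift}
Suppose $R$ has an MCM $E_\infty$-algebra $A$ of rank $r$, and let $T$ be a $p$-cover with group $G$. Then there is an object $A_T$ of $\D(T \rtimes G)$ such that:
\begin{itemize}
\item[(a)] $A_T$ has finitely generated cohomology in degrees $0,\dots,3$, the $T$-module $H^0(A_T)$ has rank $r$, and the other cohomology modules are torsion;
\item[(b)] $\varepsilon \otimes 1 : C \otimes_k A_T \to A_T$ has a section in $\D(T \rtimes G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $A^\circ = \myR\Gamma(U,A)$. Let $\Uni(A)$ be the full subcategory of the $\infty$-category of $A$-modules consisting of the finite iterated extensions of copies of $A$, and define $\Uni(A^\circ)$ similarly. Both are closed under tensor products. For $M,M' \in \Uni(A)$, the fiber of
\[
\myR\Hom_A(M,M') \to \myR\Hom_{A^\circ}(M \otimes_A A^\circ, M' \otimes_A A^\circ)
\]
is an iterated extension of copies of $\myR\Gamma_\m(A)$, so it lives in degree $3$. Thus this map is bijective on $H^i$ for $i \leq 1$. The cases $i \leq 0$ show that base change $\Uni(A) \to \Uni(A^\circ)$ is fully faithful, and the case $i=1$ shows that it is essentially surjective. It is therefore a symmetric monoidal equivalence.

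The regular representation of the $p$-group $G$ is an iterated extension of trivial representations, so $T|_U$ is an iterated extension of copies of $\cO_U$. Hence $T \otimes^\myL_R A^\circ$ is a commutative algebra with $G$-action in $\Uni(A^\circ)$. Let $A_T$ be the corresponding algebra with $G$-action in $\Uni(A)$. It has no negative cohomology by Lemma~\ref{lem.Basic}, so its connective cover is the ring $H^0(A_T)$. We obtain $G$-equivariant maps of $E_\infty$-algebras over $R$
\[
T \to H^0(T \otimes^\myL_R A^\circ) = H^0(A_T) \to A_T.
\]
In particular $A_T$ is a unital algebra in $\D(T \rtimes G)$, and (a) follows from Lemma~\ref{lem.Basic}.

Next we claim that $A \to \myR\Gamma(G,A_T)$ is an equivalence. The natural map $A_T \otimes_A A_T \to \prod_G A_T$ is an equivalence, since this holds after base change to $A^\circ$. As $A_T$ is a perfect $A$-module, it follows that $A_T \otimes_A \myR\Gamma(G,A_T) \simeq A_T$. So the cone $M$ of $A \to \myR\Gamma(G,A_T)$ satisfies $A_T \otimes_A M = 0$. But $M$ is bounded below and $A_T \otimes_A M$ is an iterated extension of copies of $M$. The lowest nonzero cohomology module of $M$ would thus inject into that of $A_T \otimes_A M$. Hence $M = 0$.

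It follows that $H^4(G,A_T) = H^4(A) = 0$. Filtering $H_3(C)$ by trivial representations gives
\[
\Hom_{\D(T \rtimes G)}\big(T, H_3(C) \otimes_k A_T[4]\big) = H^4(G, H_3(C) \otimes_k A_T) = 0.
\]
By \eqref{eq.Skeleton}, the unit $T \to A_T$ lifts to a map $T \to C \otimes_k A_T$. Tensoring this lift with $A_T$ over $T$ and multiplying gives the section in (b).
\end{proof}

We will contradict (b) by taking a trace on a perfect complex; compare Bhatt's splitting argument recorded in \cite[Section 3]{MaSchwede}. Since $p$ may divide the rank, we first pass to an exterior power. In what follows $(V,\n)$ is a power series ring in one variable over $k$.

\begin{lemma}
\label{lem.Determinant}
Suppose $H \cong (\bZ/p)^\rho$ is a subgroup of $G$ acting on $V$ by $k$-automorphisms. Let $Q \in \D(V \rtimes H)$ have finitely generated total homology, in nonnegative homological degrees, with $r = \sum_i (-1)^i \rank_V H_i(Q) > 0$. If the natural map $\iota : \n^\mu \otimes_V Q \to Q$ factors through $\varepsilon \otimes 1 : C \otimes_k Q \to Q$, then
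\[
\rho \leq (\mu r+1)^2 + r.
\]
\end{lemma}
\begin{proof}
Represent $Q$ by a simplicial projective $V \rtimes H$-module $Q_\bullet$, and let $\Delta$ be the $3$-skeleton of $EG$. By the Dold-Kan and Eilenberg-Zilber theorems, there is an equivariant simplicial map $\n^\mu \otimes_V Q_\bullet \to k[\Delta] \otimes_k Q_\bullet$ whose composition with the augmentation is equivariantly homotopic to $\iota$. Apply $\bigwedge^r_V$ in each degree, which preserves simplicial homotopies, and compose with the natural map
\[
\textstyle\bigwedge^r_V (k[\Delta] \otimes_k Q_\bullet) \to \Sym^r_k k[\Delta] \otimes_k \bigwedge^r_V Q_\bullet .
\]
Let $Q'$ be the complex associated to $\bigwedge^r_V Q_\bullet$, and let $C'$ be the normalized chain complex of the symmetric product $\Delta^r/\mathfrak{S}_r$. We have shown that the natural map $\n^{\mu r} \otimes_V Q' \to Q'$ factors through the augmentation $C' \otimes_k Q' \to Q'$.

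The complex $Q'$ is perfect over $V$ \cite{DoldPuppe}, and its generic Euler characteristic is $1$. Indeed, over the fraction field the series $\sum_j \chi(\myL\bigwedge^j(-))\,\xi^j$ is multiplicative in short exact sequences and equals $1$ on acyclic complexes. It is therefore $(1+\xi)^{\chi(-)}$, and $\chi(Q') = \binom{r}{r}$.

Being perfect over $V$, the object $Q'$ is dualizable in $\D(V \rtimes H)$. Taking the trace over $Q'$ shows that the inclusion $\n^{\mu r} \to V$ factors through $C' \otimes_k V$. Tensor with $\n^{-\mu r}$ and put $W = \n^{-\mu r}/\n$, a $kH$-module of dimension $\mu r+1$. Then the inclusion of constants $k \to W$ factors in $\D(kH)$ as
\begin{equation}
\label{eq.Factor}
k \to C' \otimes_k W \to W.
\end{equation}
The group $H$ acts freely on $\Delta$, so the stabilizer of an unordered $r$-tuple of simplices has order at most $r$. Thus $C'$ is a bounded complex of finite sums of modules $k[H/I]$ with $|I| \leq r$.

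We finish by restricting to a shifted cyclic subgroup, as in \cite{Carlson}. Suppose $\rho > (\mu r+1)^2+r$. Fix a basis $h_1,\dots,h_\rho$ of $H$, and for $\alpha \in k^\rho = H \otimes_{\bF_p} k$ put $u = \sum_i \alpha_i(h_i-1) \in kH$. The $\alpha$ with $uW = 0$ form a subspace of dimension greater than $r$. Since $k$ is infinite, we can choose such an $\alpha$ outside all the subspaces $I \otimes k$ with $|I| \leq r$. Then $u$ is part of a minimal generating set of the maximal ideal of each truncated polynomial ring $k[H/I]$, so $k[H/I]$ is free over $k[u]/(u^p)$.

Filtering $W$ by trivial representations, we see that $C' \otimes_k W$ is perfect over $k[u]/(u^p)$. On the other hand $k \to W$ splits over $k[u]/(u^p)$, since $uW=0$. By \eqref{eq.Factor}, $k$ is then perfect over $k[u]/(u^p)$, which is false.
\end{proof}

Combining the two lemmas gives our obstruction.

\begin{theorem}
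\label{thm.Obstruction}
Suppose $R$ has an MCM $E_\infty$-algebra of rank $r$. Let $T$ be a $p$-cover with group $G$, and let $H \cong (\bZ/p)^\rho$ be a subgroup of $G$ acting on $V$ by $k$-automorphisms. Let $\gamma : T \to V$ be an $H$-equivariant $k$-algebra map whose kernel is not maximal. Suppose $c \in T$ kills $\Tor_j^T(-,V)$ for all $j \geq 4$, and $\gamma(c)$ has order $\nu < \infty$. Then
\[
\rho \leq (12\nu r+1)^2 + r.
\]
\end{theorem}
\begin{proof}
We use homological indexing. Let $A_T$ be as in Lemma~\ref{lem.Lift}, and put
\[
M = (A_T \otimes^\myL_T V)[4], \qquad Q = \tau_{\leq 7}M, \qquad M' = \tau_{\geq 8}M
\]
in $\D(V \rtimes H)$. The homology of $A_T[4]$ lies in degrees $1,\dots,4$, so $\gamma(c)^4$ kills $H_j(M)$ for $j \geq 8$. Since $T$ is a domain that is regular at $\ker\gamma$, the generic Euler characteristic of $M$, and hence of $Q$, is $r$.

Lemma~\ref{lem.Lift}(b) gives a map $\theta : M \to C \otimes_k Q$ lifting the truncation $M \to Q$. The homology of $C \otimes_k Q$ lies in degrees $\leq 10$, so $\theta|_{M'}$ factors through $M'' = \tau_{\leq 10}M'$. The natural map $\n^{4\nu} \otimes_V M'' \to M''$ is zero on homology. A composition of three such maps is zero, because $M''$ has homology only in degrees $8$, $9$ and $10$. Hence the composition
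\[
\n^{12\nu} \otimes_V M \to M \xrightarrow{\ \theta\ } C \otimes_k Q
\]
vanishes on $\n^{12\nu} \otimes_V M'$, and so it factors through a map $\theta' : \n^{12\nu} \otimes_V Q \to C \otimes_k Q$. For degree reasons there are no nonzero maps $\n^{12\nu} \otimes_V M'[1] \to Q$. Therefore $(\varepsilon \otimes 1) \circ \theta'$ is the natural map, and Lemma~\ref{lem.Determinant} applies with $\mu = 12\nu$.
\end{proof}

To use the theorem we need to control $c$. This is done with the Noether different, as in \cite{IyengarTakahashi}, and a test element.

\begin{lemma}
\label{lem.Uniform}
For every prime $\fp \neq \m$ of $R$ there is $c \in R \setminus \fp$ that kills $\Tor_j^T(-,-)$ for all $j \geq 4$ and all $p$-covers $T$ of $R$.
\end{lemma}
\begin{proof}
The module $\Omega_{R/k}$ is generated by the differentials of generators of $\m$, and it is locally free of rank three on $U$. So three general $k$-linear combinations of these generators give a Noether normalization $P \subseteq R$ that is \'etale at $\fp$. Choose $\delta \in R \setminus \fp$ with $\delta \Hom_P(R,P) \subseteq R \cdot \Tr_{R/P}$. Choose a nonunit $a \in P \setminus \fp$ satisfying the conclusion of Theorem~\ref{thm.TestElement}. We show that $c = a^3\delta$ works.

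Let $T$ be a $p$-cover. It is normal and \'etale over $U$, so $\delta \Hom_P(T,P) \subseteq T \cdot \Tr_{T/P}$. The module $H^2_\m(T)$ has finite length, so it is killed by some $0 \neq b \in R$. For a suitable $q$, multiplication by $a$ on $T$ factors through multiplication by $b^{1/q}$ on $T \otimes_R R^{1/q}$. The latter ring agrees with $T^{1/q}$ over $U$, and $b^{1/q}$ kills $H^2_\m(T^{1/q})$. Hence $aH^2_\m(T) = 0$.

As a $P$-module, $T$ has projective dimension at most one. By local duality $a$ kills $\Ext^1_P(T,P)$, so multiplication by $a$ on $T$ factors through a finite free $P$-module. Thus $a$ kills $\Tor_1^P(T,-)$ and the $P$-torsion of $T \otimes_P T$, and there are $\alpha_i,\beta_i \in T$ with
\[
a\delta w = \sum_i \Tr_{T/P}(\alpha_i w)\beta_i \quad \text{for all } w \in T.
\]
Over the fraction fields, $\sum \alpha_i \otimes \beta_i$ is $a\delta$ times the separability idempotent. Therefore $\sum \alpha_i\beta_i = a\delta$, and $a\sum \alpha_i \otimes \beta_i \in T \otimes_P T$ is killed by all the elements $w \otimes 1 - 1 \otimes w$.

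It follows that, for any $T$-module $M$, multiplication by $a^2\delta$ on $M$ factors $T$-linearly through $T \otimes_P M$. For a second $T$-module $M'$ there is an exact sequence
\[
\Tor_j^P(M,M') \to \Tor_j^T(T \otimes_P M, M') \to \Tor_{j-2}^T(\Tor_1^P(T,M),M').
\]
The first term vanishes for $j \geq 4$, and the last is killed by $a$.
\end{proof}

\subsection{A cusp with wild self-covers}
\label{sec.Cusp}

We construct a ring $R$ and rings $T_n$ that are $p$-covers of $R$ in two different ways. One will be used in Lemma~\ref{lem.Uniform} and the other in Theorem~\ref{thm.Obstruction}. The construction is modeled on the toric description of Hilbert modular cusps and their generalizations \cite{Tsuchihashi}, with a formal quotient as in \cite{Mumford}. The role of the totally real field is played by $\bF_p(t)$ with three places at infinity; Hilbert modular varieties over function fields go back to Stuhler \cite{Stuhler}.

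Let $\fo = \bF_p[t,t^{-1},(t-1)^{-1}]$, and let $\deg_1,\deg_2,\deg_3$ be the orders of the poles at $\infty,0,1$. Put
\[
u_1 = t, \qquad u_2 = t^{-1}, \qquad u_3 = (t-1)^{-1}, \qquad f = u_1+u_2+u_3.
\]
Then $\deg_i u_i = \deg_i f = 1$, and $\deg_j u_i \leq 0$ for $j \neq i$. By induction on the pole orders, $\fo$ is a free $\bF_p[f]$-module with basis $1,u_1,u_2$.

Let $B$ be the $k$-algebra with generators $x_a$ for $a \in \fo$, and relations
\[
x_{a+b} = x_a + x_b, \qquad x_{fa} = x_a^p.
\]
It is the polynomial ring in $x_1,x_{u_1},x_{u_2}$. Let $K$ be its fraction field. Each $0 \neq b \in \fo$ defines an endomorphism $[b] : x_a \mapsto x_{ba}$ of $B$. It is finite and injective, because $b$ divides a nonzero element of $\bF_p[f]$. Each additive map $e : \fo \to k$ with $e(fa) = e(a)^p$ defines a \emph{translation} $x_a \mapsto x_a + e(a)$.

For a real valuation $v$ of $K/k$, put $\delta_v(a) = \max\{0,-v(x_a)\}$. This is an ultrametric seminorm on $\fo$, and
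\begin{equation}
\label{eq.Scale}
\delta_v(ga) = p^{\deg g}\,\delta_v(a) \quad \text{for } 0 \neq g \in \bF_p[f],
\end{equation}
where $\deg g$ is the degree in $f$. For $\omega \in \bR^3_{>0}$ and $0 \neq a \in \fo$, let $a\omega$ be the vector $(p^{\deg_i a}\omega_i)_i$, and let $\|a\|_\omega$ be its largest coordinate.

\begin{definition}[Types]
We say that $v$ has \emph{type} $\omega \in \bR^3_{>0}$ if $\delta_v(a) \leq \|a\|_\omega$ for all $0 \neq a \in \fo$, with equality whenever exactly one coordinate of $a\omega$ is largest. An integer $d \geq 1$ is \emph{large for} $\omega$ if $\omega_j < p^d\omega_i$ for all $i,j$. Given $d$, we write $X_i = x_{u_i^d}$.
\end{definition}

\begin{lemma}
\label{lem.Types}
With notation as above:
\begin{itemize}
\item[(a)] For every $d \geq 1$, the ring $B$ is finite over $k[X_1,X_2,X_3]$.
\item[(b)] If $d$ is large for $\omega$, then $v$ has type $\omega$ if and only if $v(X_i) = -p^d\omega_i$ for $i=1,2,3$.
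\item[(c)] Translations preserve types, and $v$ has type $\omega$ if and only if $v \circ [b]$ has type $b\omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $d$ is large for $\omega$. Then the $i$-th coordinate of $u_i^d\omega$ is $p^d\omega_i$, and the other two are strictly smaller. Hence for $g_1,g_2,g_3 \in \bF_p[f]$, not all zero,
\[
\Big\| \sum_i g_iu_i^d \Big\|_\omega = \max_i\, p^{\deg g_i+d}\,\omega_i,
\]
and the same indices attain the maximum on both sides. In particular the $u_i^d$ are linearly independent over $\bF_p[f]$; this holds for every $d \geq 1$, as we may take $\omega = (1,1,1)$. So every $a \in \fo$ satisfies a relation $ga = \sum g_iu_i^d$ with $0 \neq g \in \bF_p[f]$. This gives an integral equation for $x_a$, proving (a).

The forward implication in (b) is clear. Conversely, suppose $v(X_i) = -p^d\omega_i$. By \eqref{eq.Scale} and the displayed formula, $\delta_v(ga) \leq \|ga\|_\omega$, with equality if the maximum is attained only once. Dividing by $p^{\deg g}$ shows that $v$ has type $\omega$.

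Translations do not change $\delta_v$, and the forward implication in (c) follows from the definition. For the converse, choose $b'$ with $0 \neq bb' \in \bF_p[f]$. Then $v \circ [bb']$ has type $bb'\omega$, and we conclude by \eqref{eq.Scale}.
\end{proof}

Let $\Lambda_0 \subseteq \fo^\times$ be the group generated by $t$ and $t-1$. The pole orders identify it with the lattice of vectors in $\bZ^3$ with sum zero. On $\bR^3_{>0}$ consider the $\Lambda_0$-invariant concave function
\[
\psi(\omega) = \min_{\lambda \in \Lambda_0} \sum_i (\lambda\omega)_i .
\]
On a compact set only finitely many $\lambda$ contribute to the minimum. Let $\sigma_0$ be the cone on which $\lambda = 1$ attains it, together with the origin. This cone contains $(1,1,1)$ in its interior. Comparing with the $\lambda$ whose pole orders are a permutation of $(1,-1,0)$ shows that $\omega_j \leq p\,\omega_i$ on $\sigma_0$. So $\sigma_0$ is a rational polyhedral cone, and $d=2$ is large on it. Let $\Sigma$ be the set of nonzero faces of the cones $\lambda\sigma_0$. It is a locally finite decomposition of $\bR^3_{>0}$ with finitely many $\Lambda_0$-orbits, and its maximal cones are the domains of linearity of $\psi$.

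Let $\Sigma' \subseteq \Sigma$ be a finite subfan, and choose $d$ large on it. Form the toric variety of $\Sigma'$ with torus coordinates $X_1^{-1},X_2^{-1},X_3^{-1}$, and let $N(\Sigma',d)$ be its normalization in $K$. The function
\[
y = (X_1X_2X_3)^{-1}
\]
is regular on $N(\Sigma',d)$. Its zero set is the preimage of the toric boundary, and the complement is the smooth variety $\Spec B[y]$.

Let $S_\sigma$ be the coordinate ring of the chart of $N(\Sigma',d)$ attached to $\sigma \in \Sigma'$. By Lemma~\ref{lem.Types}(b), a valuation has type in $\sigma$ if and only if it is nonnegative on $S_\sigma$ and positive on $y$. A normal Noetherian local domain is the intersection of the discrete valuation rings of its fraction field that dominate it \cite[Section 6.8]{HunekeSwanson}. Hence
\begin{equation}
\label{eq.Chart}
O_\sigma := (1+yS_\sigma)^{-1}S_\sigma = \{ h \in K \mid v(h) \geq 0 \text{ for all $v$ with type in $\sigma$} \}.
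\end{equation}
So $O_\sigma$ does not depend on $d$, and increasing $d$ by one replaces $y$ by a unit times $y^p$. Let $\fX_\sigma$ be the formal spectrum of the $y$-adic completion of $O_\sigma$. These glue along faces to a separated, locally Noetherian formal scheme $\fX$, in which $\bigcup_{\sigma \in \Sigma'} \fX_\sigma$ is the completion of $N(\Sigma',d)$ along $V(y)$.

By \eqref{eq.Chart} and Lemma~\ref{lem.Types}(c), the translations act on $\fX$ preserving each chart, and $\Lambda_0$ acts on $\fX$ by permuting the charts as it permutes the cones. Take $d=2$ on $\sigma_0$. The $\Lambda_0$-translates of $y$ then generate an invertible ideal of definition $\sI$. Indeed, each local generator has value $p^2\psi(\omega)$ at a valuation of type $\omega$ in its cone, so they differ by units on overlaps. For the same reason $\sI$ is stable under $\Lambda_0$ and under translations.

Choose a subgroup $\Lambda \subseteq \Lambda_0$ of finite index such that
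\begin{equation}
\label{eq.Lambda}
\lambda \equiv 1 \bmod (f-1)\fo \quad \text{and} \quad \sigma_0 \cap \lambda\sigma_0 = \{0\} \qquad \text{for all } 1 \neq \lambda \in \Lambda.
\end{equation}
This is possible because $\fo/(f-1)\fo$ is finite and the second condition excludes only finitely many $\lambda$. For $n \geq 0$ let $\Lambda_n$ be the group of $p^n$-th powers in $\Lambda$. Every chart is disjoint from its nontrivial $\Lambda$-translates, so $\fY_n = \fX/\Lambda_n$ is a formal scheme covered by finitely many of the $\fX_\sigma$. We set
\[
T_n = H^0(\fY_n,\cO) = H^0(\fX,\cO)^{\Lambda_n}, \qquad R = T_0.
\]

\begin{lemma}
\label{lem.Cusp}
The pair $(\fY_n,\sI)$ satisfies the hypotheses of Lemma~\ref{lem.Contraction}. The resulting three-dimensional complete normal local domain $T_n$ has regular punctured spectrum.
\end{lemma}
\begin{proof}
The complete local rings at closed points are those of the normal threefolds $N(\Sigma',d)$. By excellence they are normal, and they become regular after inverting $y$. So the second assertion follows from the first.

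To see that $\fX$ is connected, take a finite subfan $\Sigma'$ that contains $\sigma_0$ and has connected support in $\bR^3_{>0}$. Its toric boundary is connected. The map $(X_1,X_2,X_3)$ is an isogeny of $\mathbb{G}_a^3$, so the fibers of $N(\Sigma',d)$ over the toric variety are the orbits of a finite group of translations. This group therefore permutes the connected components of $V(y)$ transitively. Now $K$ is purely inseparable over $k(x_{u_1},x_{u_2},x_{u_3})$, since $x_1^p = x_{u_1}+x_{u_2}+x_{u_3}$. So the negative of the total degree in $x_{u_1},x_{u_2},x_{u_3}$ extends uniquely to a valuation of $K$, which is fixed by all translations. Its type is $p^{-1}(1,1,1) \in \sigma_0$, so its center is a fixed point of $V(y)$. Thus $V(y)$ is connected. Such subfans exhaust $\Sigma$, and so $\fX$ is connected.

Let $\widetilde{Z} = V(\sI) \subseteq \fX$ and $Z = \widetilde{Z}/\Lambda_n$. The graphs of the elements of $\Lambda_n$ form a locally finite family of closed subschemes of $\widetilde{Z} \times \widetilde{Z}$, so $Z$ is separated. Given a ray of $\Sigma$, choose $\Sigma'$ containing all the cones through it. The corresponding toric divisor is a complete surface. A multiple of $\psi$ defines an invertible monomial ideal on the toric variety, which is ample on this surface by strict concavity and pulls back to a power of $\sI$. Hence $\widetilde{Z}$ is a union of projective schemes on which $\sI$ is ample. Finitely many of them cover $Z$, by finite maps. Therefore $Z$ is proper and $\sI|_Z$ is ample.
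\end{proof}

Fix $n$, and put $m = p^n$ and $q = p^m$. Let $\varphi_n = [(f-1)^m]$, so that $\varphi_n(x_a) = x_a^q - x_a$. Let $E_n \cong \bF_q^3$ be the group of translations with values in $\bF_q$. It is the Galois group of $K$ over $\varphi_n(K)$, and it is normalized by $\Lambda$. Each $e \in E_n$ vanishes on $(f-1)^m\fo$, and each $\lambda \in \Lambda_n$ is congruent to $1$ modulo this ideal by \eqref{eq.Lambda}. So $\Lambda_n$ commutes with $E_n$, and the finite $p$-group
\[
G_n = E_n \rtimes (\Lambda/\Lambda_n)
\]
acts on $\fY_n$ and on $T_n$.

\begin{proposition}
\label{prop.TwoCovers}
The inclusion $R \subseteq T_n$ is a $p$-cover with group $\Lambda/\Lambda_n$. The map $\varphi_n$ induces a second $p$-cover $R \to T_n$, with group $G_n$.
\end{proposition}
\begin{proof}
We first show that $G_n$ acts freely on the punctured spectrum of $T_n$. Let $Y \to \Spec T_n$ and $Z$ be as in Lemma~\ref{lem.Contraction}, and let $1 \neq g \in G_n$. We must show that the fixed scheme $Y^g$ is supported on $Z$. All closed points of $Y$ lie in $Z$, so this can be checked on $\fY_n$. If $g \notin E_n$, then $g$ has no fixed point on $Z$, by \eqref{eq.Lambda}. If $g$ is translation by $e$, choose $a$ with $e(a) \neq 0$. On a chart write $x_a = h/y^j$ with $h \in O_\sigma$. Then
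\[
e(a)\,y^j g(y)^j = g(h)\,y^j - h\,g(y)^j
\]
lies in the ideal of $Y^g$, and $g(y)/y$ is a unit. So this ideal contains a power of $y$.

Next we compute the invariants. Those of $\Lambda/\Lambda_n$ are $R$. Since $(f-1)^m\omega = q\omega$, Lemma~\ref{lem.Types}(c) and \eqref{eq.Chart} give
\[
\varphi_n(O_\sigma) = O_\sigma \cap \varphi_n(K) = O_\sigma^{E_n},
\]
and $\varphi_n(y)$ is a unit times $y^q$. The normal domain $O_\sigma$ is finite over this Noetherian normal subring, and completion is flat, so the same description of the invariants holds after completion. Thus $\varphi_n$ maps $H^0(\fX,\cO)$ isomorphically onto $H^0(\fX,\cO)^{E_n}$. It commutes with $\Lambda$, and therefore $T_n^{G_n} = \varphi_n(R)$.

In both cases $T_n$ is the normalization of the invariant ring in a finite Galois extension, so it is finite over that ring. Since the actions on the punctured spectrum are free, we obtain torsors.
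\end{proof}

\subsection{Proof of Main Theorem in characteristic $p$}

It remains to find one arc along which the groups $G_n$ have unbounded inertia.

\begin{theorem}
The ring $R = T_0$ has no MCM $E_\infty$-algebra.
\end{theorem}
\begin{proof}
Let $\Tr : \fo \to \bF_p[f]$ be the trace. The place $f = \infty$ splits into the three places $\infty,0,1$, so $\Tr(u_i^d)$ has degree $d$ in $f$. Make $k[z]$ an $\bF_p[f]$-module by letting $f$ act as the $p$-th power map, and define a $k$-algebra map
\[
\gamma : B \to k[z], \qquad x_a \mapsto \Tr(a) \cdot z.
\]
Put $V = k[[z^{-1}]]$ and take $d=2$. Each $\gamma(X_i)$ has degree $p^2$ in $z$, so $\gamma$ extends to a map $B[y] \to k((z^{-1}))$. Since $(1,1,1) \in \sigma_0$, it sends the toric ring of $\sigma_0$ into $V$. By integrality it also sends $S_{\sigma_0}$ into $V$, and $0 \neq \gamma(y) \in \n$. Completing, we obtain a map
\[
\gamma : H^0(\fX,\cO) \to H^0(\fX_{\sigma_0},\cO) \to V.
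\]
The maximal ideal of $T_n$ generates an ideal of definition of $\fX_{\sigma_0}$, so it is not contained in the kernel of $\gamma$.

Apply Lemma~\ref{lem.Uniform} to the prime $\fp = R \cap \ker\gamma$ and to the \emph{inclusions} $R \subseteq T_n$. We obtain a single $c \in R$ that kills $\Tor_j^{T_n}(-,V)$ for all $j \geq 4$ and all $n$, with $\gamma(c) \neq 0$. The order $\nu$ of $\gamma(c)$ does not depend on $n$.

Now fix $n$, with $m = p^n$ and $q = p^m$ as before. For $h \in \bF_q$, the formula $e_h(a) = \Tr(a) \cdot h$ defines an element $e_h$ of $E_n$. The map $\gamma$ intertwines translation by $e_h$ with the automorphism $z \mapsto z+h$ of $V$. The kernel of $h \mapsto e_h$ has order at most $p$, because $\Tr(u_1)$ has degree one. A complement to this kernel gives an elementary abelian subgroup $H \subseteq G_n$ of rank at least $m-1$, acting on $V$, for which $\gamma : T_n \to V$ is equivariant.

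Suppose $R$ has an MCM $E_\infty$-algebra, of rank $r$. Theorem~\ref{thm.Obstruction}, applied to the \emph{second} cover $\varphi_n : R \to T_n$ of Proposition~\ref{prop.TwoCovers}, gives
\[
p^n - 1 \leq (12\nu r+1)^2 + r
\]
for every $n$. This is impossible.
\end{proof}

\begin{remark}
\label{rmk.Final}
Since $R$ has an isolated singularity, it is the completion of a local ring $R'$ of a normal threefold over $\overline{\bF}_p$ \cite[Theorem 3.8]{ArtinApproximation}. An MCM $E_\infty$-algebra over $R'$ would give one over $R$ by flat base change, so $R'$ has none either. By Grothendieck duality, it follows that no alteration $\pi : Y \to \Spec R'$ with $Y$ Cohen-Macaulay satisfies $R^i\pi_*\omega_Y = 0$ for all $i>0$.
\end{remark}

\end{document}
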